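\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb,times,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\aff}{a_{\rm ff}}
\newcommand{\afb}{a_{\rm fb}}
\newcommand{\lmax}{\lambda_{\rm max}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Reliability of Two Pulse-Coupled Oscillators:\\ A Dichotomy at Weak Input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \emph{reliability} of two pulse-coupled phase oscillators, one of which receives a white-noise stimulus. Lin, Shea-Brown and Young found numerically that such a pair can be reliable or unreliable, depending on its couplings. For narrow pulses, nearly equal frequencies and weak stimuli, we prove this and decide which alternative holds. Outside a set of couplings of arbitrarily small area, the pair is reliable if it is 1:1 phase-locked and unreliable if it is not. Up to that set, the unreliable couplings fill at least half of the coupling square, and all of it when the frequencies are equal. The leading term of the positive Lyapunov exponent is computed explicitly.
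\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A driven system is called \emph{reliable} if its response to a given stimulus eventually ceases to depend on its initial state. For white-noise stimuli the usual test is the sign of the top Lyapunov exponent $\lmax$: negative values signal reliability, and positive values unreliability. One phase oscillator is never unreliable. Lin, Shea-Brown and Young \cite{LSY} discovered that two pulse-coupled oscillators can be. Their simulations show both signs of $\lmax$ over broad ranges of the feedforward and feedback couplings $\aff$ and $\afb$, and they explained the positive values heuristically by shear. They proved that $\lmax\le0$ when one coupling vanishes, and that the undriven pair is phase-locked on one side of a curve near $\aff=\afb$.

Shear-induced chaos \cite{WY,LY} has since been established in several systems driven by white noise. These include a linear shear flow on a cylinder \cite{ELR} and the Hopf normal form with large shear \cite{CE,B23}. For weak perturbations of families of periodic orbits with varying period, the exponent is positive and of order $\eps^{2/3}$ in the noise amplitude $\eps$ \cite{BG,B26,KP}. In all of these results shear is large compared with damping. They do not apply to a quasi-periodic pair of oscillators, whose undriven flow is typically conjugate to a linear one and so has no net shear. There $\lmax$ is of order $\eps^2$, and the difficulty is to find the sign of the coefficient. We know of no published proof that $\lmax>0$ in the model of \cite{LSY}.

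\bigskip
\noindent{\bf Content of present paper}

\medskip
\noindent We work with the model of \cite{LSY} when the pulse width $b$ is small and the frequency mismatch is at most of order $b$. The main points are as follows.

\begin{enumerate}
\item \emph{A dichotomy.} Apart from a set of couplings of small area, the pair is reliable at all sufficiently weak inputs if it is 1:1 phase-locked, and unreliable at all sufficiently weak inputs otherwise. The two regions are given by an explicit inequality (Theorem~\ref{t.main}).

\item \emph{The extent of unreliability.} The unreliable set has at least about half the area of the coupling square. It is not confined to comparable couplings, and it reaches networks that are dominantly feedforward or dominantly feedback.

\item \emph{The size of the exponent.} In the unreliable region $\lmax\sim\Lambda\eps^2$, and we find the leading term of $\Lambda$ as $b\to0$ (Theorem~\ref{t.const}).

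\item \emph{The mechanism.} An unlocked pair lingers near synchrony and occasionally slips by a cycle. Each slip shears phase space but hardly compresses it. In linearizing coordinates the stimulus therefore looks strong and almost area-preserving, which forces $\lmax>0$.
\end{enumerate}

\section{Model and Formulation}

\subsection{Description of the model}

After rescaling time so that oscillator 2 has unit frequency, the system of \cite{LSY} on $\T^2=\R^2/\Z^2$ reads
\begin{equation}\label{e.model}
\begin{aligned}
d\theta_1&=\big(1+\Delta+\afb\,z(\theta_1)g(\theta_2)\big)\,dt+\eps z(\theta_1)\,dW,\\
d\theta_2&=\big(1+\aff\,z(\theta_2)g(\theta_1)\big)\,dt,
\end{aligned}
\qquad z(\theta)=\frac{1-\cos2\pi\theta}{2\pi}.
\end{equation}
The pulse is $g(\theta)=b^{-1}G(\theta/b)$ for $|\theta|\le\frac12$. Its shape $G\ge0$ is a fixed even $C^\infty$ function, supported in $[-1,1]$, with integral one. All results hold for both the It\^o and the Stratonovich interpretation.

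We write $X=(X_1,X_2)$ for the vector field at $\eps=0$, $\varphi_t$ for its flow, and $V=z(\theta_1)\partial_{\theta_1}$ for the stimulus. The exponent $\lmax=\lmax(\eps)$ is taken with respect to an ergodic stationary measure $\mu_\eps$; any choice will do. As in \cite{LSY}, \emph{reliable} means $\lmax<0$ and \emph{unreliable} means $\lmax>0$.

Fix $a_0,K>0$. We always assume
\[
(\aff,\afb)\in S=[-a_0,a_0]^2,\qquad |\Delta|\le Kb .
\]
Two combinations of the parameters govern the dynamics:
\[
\kappa=\afb-\aff,\qquad h=\Delta+\pi m\kappa b^2,\qquad\text{where } m=\int s^2G(s)\,ds .
\]
To leading order, $h$ is the drift in phase difference during one cycle started in synchrony.

\subsection{Statement of results}

\begin{theorem}\label{t.main}
For every $\eta>0$ there are $b_0,c,C>0$ with the following property. If $b<b_0$ and $|\Delta|\le Kb$, there is a set $\mathcal E\subset S$ of area less than $\eta$ such that each $(\aff,\afb)\in S\setminus\mathcal E$ falls under one of two cases.

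\smallskip
{\rm (a)} {\bf (Locked and reliable)} $\kappa h<0$, the flow $\varphi_t$ is 1:1 phase-locked, and
\[
\limsup_{\eps\to0}\eps^{-2}\lmax<0 .
\]

{\rm (b)} {\bf (Quasi-periodic and unreliable)} $\kappa h>0$, the flow $\varphi_t$ is smoothly conjugate to an irrational linear flow, and
\[
\Lambda=\lim_{\eps\to0}\eps^{-2}\lmax\quad\text{exists, with}\quad c\,h^{-2}\le\Lambda\le C\,h^{-2}.
\]
\end{theorem}

The region $\kappa h<0$ is the strip between the lines $\kappa=0$ and $\kappa=-\Delta/(\pi mb^2)$. It lies on one side of the diagonal, so the region $\kappa h>0$ occupies at least half of $S$. If $|\Delta|>2\pi ma_0b^2$, the diagonal divides $S$ into the two regions. If $\Delta=0$, the strip is empty, and \emph{all couplings outside $\mathcal E$ are unreliable}.

To state the sharp form of (b), let $\rho$ be the mean number of cycles of oscillator 1 per cycle of oscillator 2 at $\eps=0$. Then $\alpha=1/|\rho-1|$ is the mean number of cycles per slip. For $0<\gamma<\frac14$, let
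\[
\cD_\gamma=\{\alpha\in\R:\ \dist(n\alpha,\Z)\ge\gamma n^{-2}\text{ for all }n\ge1\}.
\]
For $\alpha\in\cD_\gamma$ define the real $1$-periodic function
\begin{equation}\label{e.B}
B(s)=\sgn\kappa\sum_{n\ne0}e^{-2\pi|n/\kappa|}\,\frac{1-e^{2\pi in\aff/\kappa}}{1-e^{2\pi in\alpha}}\,e^{2\pi ins},
\end{equation}
and set
\[
M_p(u)=\frac12\int_0^1(u-B(s))^p\,ds,\qquad q=\frac3{8\pi^2}\int_0^1B'(s)^2\,ds,\qquad Q(u)=M_4(u)+q .
\]
Finally, call the parameters \emph{$\tau$-regular} if $|\kappa|\ge\tau$ and $|h|\ge\tau(|\Delta|+b^2)$.

\begin{theorem}\label{t.const}
Fix $\tau,\gamma>0$, and consider $\tau$-regular parameters with $\kappa h>0$, $\alpha\in\cD_\gamma$ and $\dist(\aff/\kappa,\Z)\ge\tau$. For $b$ small, $\varphi_t$ is smoothly conjugate to an irrational linear flow, $\Lambda$ exists, and
\begin{equation}\label{e.Lambda}
\Lambda=\frac{3}{8h^2}\big(\Lambda_0+o(1)\big),\qquad
\Lambda_0=\frac{\int_\R\big(M_2-M_3^2/Q\big)\,Q^{-1/2}\,du}{\int_\R Q^{-1/2}\,du},
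\end{equation}
uniformly as $b\to0$. Over these parameters, $\Lambda_0$ lies between two positive constants.
\end{theorem}

The function $B$ vanishes exactly when $\aff/\kappa\in\Z$. These lines include the axes $\aff=0$ and $\afb=0$, on which unreliability is impossible by \cite{LSY}.

\section{Measuring Reliability at Weak Input}

In any smooth coordinates, (\ref{e.model}) has the It\^o form $dy=(X+\eps^2Z)\,dt+\eps V\,dW$ with $Z$ smooth. Tangent vectors obey
\[
d\xi=(DX+\eps^2DZ)\,\xi\,dt+\eps\,DV\xi\,dW .
\]
Let $\cL$ be the generator of this process. We use the Furstenberg--Khasminskii formula \cite{Kh,Ca} in the following form. There is a stationary measure $\nu_\eps$ for the induced process on the projective bundle, with marginal $\mu_\eps$, such that for every Riemannian norm
\begin{equation}\label{e.FK}
\lmax=\int\cL\log|\xi|\ d\nu_\eps .
\end{equation}
Stationarity also gives $\int\cL\psi\,d\nu_\eps=0$ for smooth functions $\psi$ on the bundle.

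\subsection{Phase-locked flows}

That weak noise synchronizes copies of a limit cycle was shown by phase reduction in \cite{TT}. We need a proof that allows for our degenerate noise and for excursions far from the cycle.

\begin{proposition}\label{p.locked}
Suppose that $\aff\ne0$, that $\varphi_t$ has finitely many periodic orbits, all hyperbolic and of type 1:1, and that every other orbit runs from a repelling one to an attracting one. Then $\limsup_{\eps\to0}\eps^{-2}\lmax<0$.
\end{proposition}

\begin{proof}
Near each cycle $\Gamma$ there are smooth coordinates $(\Phi,y)$ in which $X=\partial_\Phi+\lambda_\Gamma y\partial_y$; here $\Phi$ is the asymptotic phase and $y$ comes from Sternberg's linearization. Let $U$ be a small neighborhood of the attracting cycles. Note that $X_i>0$ when $\theta_i=0$, so $z(\theta_i)$ vanishes only at isolated times along an orbit.

\smallskip\noindent\emph{Step 1: $\mu_\eps(U^c)=O(\eps^4)$.} Choose a smooth function $\psi$, positive off the cycles, equal to $-X(y^6)$ near attracting cycles and to $X(y^2)$ near repelling ones. By adjusting it in the middle of each complementary annulus, we arrange that its integral along every non-periodic orbit is $1$. Put $\cH=\int_0^\infty\psi\circ\varphi_t\,dt$, and $\cH=1$ on repelling cycles. Then $X\cH=-\psi$, while $\cH=y^6$ near attracting cycles and $\cH=1-y^2$ near repelling ones.

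On a repelling cycle let $w(\Phi)=(Vy)^2$. Its mean $\bar w$ is positive, because $V\wedge X=z(\theta_1)X_2$ is not identically zero there. Add to $\cH$ a term $\eps^2\cH_1$, where $\cH_1$ is supported near the repelling cycles and, close to each, is a function of $\Phi$ with derivative $w-\bar w$. Close to a repelling cycle,
\[
\cL(\cH+\eps^2\cH_1)=-2\lambda_\Gamma y^2-\eps^2\bar w+O(\eps^2|y|+\eps^4)\le-c\eps^2 .
\]
In $U$ the left side is at most $-cy^6+C\eps^2y^4\le C\eps^6$, and elsewhere it is at most $-c$. Its integral against $\mu_\eps$ is zero, which proves the claim.

\smallskip\noindent\emph{Step 2: An upper bound.} Take a norm with $|\xi|^2=\xi_\Phi^2+\eta^2\xi_y^2$ in $U$, where $\eta>0$ is small, and let $\vartheta$ be the angle between $\xi$ and $\partial_\Phi$. Write $\cL\log|\xi|=\cR_0+\eps^2\cR_1$. In $U$ we have $\cR_0=\lambda_\Gamma\sin^2\vartheta$ with $\lambda_\Gamma<0$, and It\^o's formula gives
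\[
\cR_1|_{\vartheta=0}=\partial_\Phi Z^\Phi+\tfrac12\eta^2(\partial_\Phi V^y)^2-\tfrac12(\partial_\Phi V^\Phi)^2 .
\]
Since $\cR_1\le\cR_1|_{\vartheta=0}+C|\sin\vartheta|$, we get $\eps^{-2}\cR_0+\cR_1\le\cR_1|_{\vartheta=0}+O(\eps^2)$ in $U$. By Step 1, $U^c$ contributes $O(\eps^4)$ to (\ref{e.FK}), and weak limits of $\mu_\eps$ are convex combinations of time averages $\langle\cdot\rangle_\Gamma$ over attracting cycles. The term $\partial_\Phi Z^\Phi$ averages to zero. Letting $\eps\to0$ and then $\eta\to0$, we obtain
\[
\limsup_{\eps\to0}\eps^{-2}\lmax\le-\tfrac12\min_\Gamma\big\langle(\partial_\Phi V^\Phi)^2\big\rangle_\Gamma .
\]

\noindent\emph{Step 3: The bound is negative.} Write $d\Phi=(\Phi_1,\Phi_2)$ along $\Gamma$, so that $V^\Phi=z(\theta_1)\Phi_1$. If this is constant, it is zero, and so $\Phi_1\equiv0$. Then $\Phi_2\ne0$, because $X\Phi=1$. The adjoint equation $\dot\Phi_1=-\Phi_1\partial_{\theta_1}X_1-\Phi_2\partial_{\theta_1}X_2$ now gives $\aff z(\theta_2)g'(\theta_1)\equiv0$ on $\Gamma$. This contradicts $\aff\neq0$.
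\end{proof}

\subsection{Quasi-periodic flows}

Suppose $X$ is constant in some affine coordinates on the torus and its flow is irrational. Let $A=DV$ in these coordinates, and let $\langle\cdot\rangle$ denote the Haar average. The covariance $\cC=\langle A\otimes A\rangle$ determines an operator and a quartic form on $\R^2$:
\[
L_\cC=\frac12\sum_{i,k}\big\langle(A\xi)_i(A\xi)_k\big\rangle\,\partial_{\xi_i}\partial_{\xi_k},\qquad
Q_\cC(\xi)=\big\langle(\xi\wedge A\xi)^2\big\rangle .
\]
Call $\cC$ \emph{elliptic} if $Q_\cC(\xi)>0$ for $\xi\ne0$. Then $L_\cC$ induces a nondegenerate diffusion of directions, with a unique stationary law $\nu_\cC$, and we set
\[
\Lambda(\cC)=\int L_\cC\log|\xi|\ d\nu_\cC .
\]
Here $|\xi|$ may be any smooth positive even function that is homogeneous of degree one. Clearly $\Lambda(c\,\cC)=c\Lambda(\cC)$ for $c>0$. By uniqueness of $\nu_\cC$, the function $\Lambda$ is continuous on the open set of elliptic covariances.

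The next statement is an instance of classical stochastic averaging; compare \cite{AM}, and \cite{Ma} for the circle.

\begin{proposition}\label{p.avg}
If $\cC$ is elliptic, then $\eps^{-2}\lmax\to\Lambda(\cC)$ as $\eps\to0$.
\end{proposition}

\begin{proof}
Since $DX=0$, on functions of $\xi$ alone we have $\cL=\eps^2L_y$, where $L_y$ has coefficients depending on the base point $y$. As $\langle DZ\rangle=0$, we have $\langle L_y\rangle=L_\cC$. A weak limit of $\nu_\eps$ is invariant under the linear flow, which leaves directions fixed. By unique ergodicity it is the product of Haar measure and some law $\nu$. For smooth functions $\psi$ of the direction, $\int L_y\psi\,d\nu_\eps=0$, so $\int L_\cC\psi\,d\nu=0$. Hence $\nu=\nu_\cC$, and we may pass to the limit in (\ref{e.FK}).
\end{proof}

\section{Zero-Input Dynamics with Narrow Pulses}

\subsection{The return map}

Let $\Sigma=\{\theta_2=-b\}$, with coordinate $x=\theta_1-\theta_2$. Let $r(x)$ be the return time. Let $T(x)=x+\delta(x)$ be the lifted return map, normalized so that $\theta_1$ advances by $1+\delta(x)$ during the return. We write $|x|$ for the distance from $x$ to $\Z$ and put
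\[
\ell=\ell(x)=b+|x| .
\]

First consider the formal limit $b=\Delta=0$. In the voltage variable $v=-\cot\pi\theta$ \cite{EK} we have $z\partial_\theta=\partial_v$, so a pulse of strength $a$ acts by $v\mapsto v+a$. Let oscillator 1 start with voltage $v=-\cot\pi x$. It is kicked to $v+\afb$. When it fires, oscillator 2 has voltage $-(v+\afb)$ and is kicked to $-(v+\kappa)$. When oscillator 2 fires, oscillator 1 has voltage $v+\kappa$. Thus the limiting return map is $T_0:v\mapsto v+\kappa$, and
\begin{equation}\label{e.limit}
\delta_0=\frac{\arctan(v+\kappa)-\arctan v}{\pi},\qquad
r_0=1+\frac{\arctan(v+\kappa)-\arctan(v+\afb)}{\pi}.
\end{equation}
Both are analytic on the circle, with $\delta_0=\pi\kappa x^2+O(x^3)$ and $r_0=1+O(x^2)$. Observe that $T_0$ is the time-one map of the vector field $\kappa z\partial_x$.

The following two lemmas are proved in the Appendix. Their constants depend only on $G$, $a_0$, $K$ and the order of differentiation.

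\begin{lemma}\label{l.return}
For $b$ small, $\Sigma$ is a global section, $T$ is an orientation-preserving diffeomorphism, and:

{\rm (a)} $|\delta^{(p)}|+|r^{(p)}|\le C_p\,\ell^{2-p}$ for $p\ge1$;

{\rm (b)} $\delta-\delta_0$ and $r-r_0$ are $O(b)$ in every $C^p$ norm on compact subsets of $(0,1)$;

{\rm (c)} $\delta(x)=h+\pi\kappa x^2+O(\ell^3+|\Delta|\ell)$ for $-\frac12\le x\le\frac12$;

{\rm (d)} $\partial\delta/\partial\afb\ge c\,\ell^2$.
\end{lemma}

We use flow-box coordinates $\Psi(t,x)=\varphi_t(x-b,-b)$, in which $X=\partial_t$.

\begin{lemma}\label{l.noise}
Write $V=j\,\partial_t+k\,\partial_x$. Then $j$ and $k$ are bounded in $C^1$ on $\{0\le t\le r(x)\}$. For $C\ell\le t\le1-C\ell$,
\[
k=z(t)+O(\ell),\qquad \partial_tk=z'(t)+O(\ell).
\]
\end{lemma}

\subsection{Linearization}

From here through Sect.~4.2, the parameters are $\tau$-regular with $\kappa h>0$. Constants may depend on $\tau$, and $o(1)$ refers to $b\to0$, uniformly in the parameters for fixed $\tau$ and $\gamma$.

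By Lemma~\ref{l.return}(b,c), $\delta$ has the sign of $\kappa$ everywhere, and $|\delta|\asymp|h|+|x|^2\asymp|\Delta|+\ell^2$. Orbits therefore pass slowly through a bottleneck at $x=0$. As is customary near a saddle-node \cite{NPT,Yo,AY}, we compare $T$ with a flow. The function $\chi=\kappa z/\delta_0$ is smooth and positive, with $\chi(0)=1$. Define
\[
f=\chi\delta,\qquad s(x)=\int_0^x\frac{dy}{f(y)},\qquad N=\int_0^1\frac{dy}{|f(y)|}.
\]
Near $x=0$ we have $f=(h+\pi\kappa x^2)(1+O(\ell))$, while $f-\kappa z\to0$ smoothly away from $0$. It follows that
\begin{equation}\label{e.N}
N=(1+o(1))\sqrt{\frac{\pi}{\kappa h}},\qquad
\int_0^1\frac{dx}{|f|^3}=(1+o(1))\,\frac{3N}{8h^2}.
\end{equation}

We shall need the local linearization theorem of KAM theory \cite{He,Mo}, in this form. \emph{Given $\gamma$, $p$ and $\eta$, there are $p'$ and $\eta'$ with the following property. If $R$ is a $C^\infty$ lift of a circle diffeomorphism, with translation number $\alpha\in\cD_\gamma$ and $\|R'-1\|_{C^{p'}}<\eta'$, then there is a $C^\infty$ lift $H_1$ with $H_1(0)=0$, $H_1\circ R=H_1+\alpha$ and $\|H_1'-1\|_{C^p}<\eta$.}

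\begin{proposition}\label{p.lin}
We have $\alpha=(1+o(1))N$. If $\alpha\in\cD_\gamma$ and $b$ is small, there is a smooth coordinate $\sigma(x)$ with
\[
\sigma(0)=0,\qquad\sigma\circ T=\sigma+1,\qquad\sigma(x+\sgn\kappa)=\sigma(x)+\alpha,
\]
such that $d\sigma/ds-1=o(1)$ in every $C^p$ norm with respect to $s$.
\end{proposition}

\begin{proof}
\emph{Step 1: The total distortion is small.} Call $\psi$ \emph{tame} if $|\psi^{(p)}|\le C_p\ell^{-p}$ for all $p\ge0$. By Lemma~\ref{l.return}(a), the functions $r'$, $f'$, $f''$ and $1/T'$ are tame. Since $|h|\le Cb$, we also have $|f^{(p)}|\le C_p\ell^{1-p}$ for $p\ge0$. So if $\psi$ is tame, then so is $\partial_s\psi=f\psi'$. From $\partial_s(f\psi)=f(f'\psi+\partial_s\psi)$ we get by induction
\begin{equation}\label{e.tame}
|\partial_s^p(f\psi)|\le C_p|f|\qquad\text{for tame }\psi\text{ and }p\ge0 .
\end{equation}
For $0\le u\le1$ we have $\ell(x+u\delta(x))\asymp\ell(x)$, because $|\delta|\le C(b+|x|^2)$ and $T_0$ preserves $(0,1)$. Hence composition with $x+u\delta(x)$ preserves tameness.

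Let $\hat T$ be the map $T$ in the coordinate $s$. Then $\hat T'=1/(1+E)$, where $E=(f\circ T)/(T'f)-1$. Taylor's formula and the identity $\delta f'-\delta'f=\chi'\delta^2$ give
\[
E=\frac{f}{\chi^2T'}\Big(\chi'+\int_0^1(1-u)f''(x+u\delta)\,du\Big).
\]
By (\ref{e.tame}), $|\partial_s^pE|\le C_p|f|$. Away from $x=0$ we have $\partial_s^pE\to0$, since $T_0$ preserves $\kappa z\partial_x$. Therefore
\[
\int_0^N|\partial_s^pE|\,ds=\int_0^1\frac{|\partial_s^pE|}{|f|}\,dx=o(1).
\]
Sobolev's inequality on unit intervals now yields, for every $p$,
\begin{equation}\label{e.dist}
\sum_{0\le n\le N}\|\log\hat T'\|_{C^p[n,n+1]}=o(1).
\end{equation}
Also $\hat T(s)-s=\int_x^{T(x)}dy/f=1+o(1)$ uniformly. Indeed, this integral is $1+O(\ell)$ near $x=0$ and tends to $1$ elsewhere.

\smallskip\noindent\emph{Step 2: Renormalization.} On $[0,\hat T(0)]$ define $H(s)=s$ for $s\le\frac13$ and $H(s)=\hat T^{-1}(s)+1$ for $s\ge\frac23$, interpolating with a fixed cutoff. Extend $H$ to a diffeomorphism of $\R$ by $H\circ\hat T=H+1$. Apply (\ref{e.dist}) to
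\[
\log(\hat T^n)'=\sum_{i<n}(\log\hat T')\circ\hat T^i .
\]
By induction on $p$, we find that $(\hat T^n)'-1=o(1)$ in $C^p$, uniformly for $|n|\le3N$. Hence $H'-1=o(1)$ in $C^p[-2N,2N]$.

The map $R(y)=H(H^{-1}(y)+N)$ commutes with $y\mapsto y+1$ and satisfies $R'-1=o(1)$ in $C^p$. Its translation number is the mean number of iterates of $T$ per turn, namely $\alpha$. So $\alpha=R(0)+O(1)=(1+o(1))N$. If $\alpha\in\cD_\gamma$, apply the linearization theorem to $R$ and take $\sigma=H_1\circ H\circ s$.
\end{proof}

\subsection{Abundance of Diophantine parameters}

\begin{lemma}\label{l.measure}
Fix $\Delta$ and $\aff$. The set of $\afb$ for which the parameters are $\tau$-regular, $\kappa h>0$ and $\alpha\notin\cD_\gamma$ has measure at most $C\gamma+o(1)$, where $C$ does not depend on $\gamma$.
\end{lemma}

\begin{proof}
The $\tau$-regular values of $\afb$ with $\kappa h>0$ form at most two intervals. Let $I$ be one of them. On $I$, the function $\alpha$ is continuous, and it is monotone by Lemma~\ref{l.return}(d). It is comparable to $N_*=(|\Delta|+b^2)^{-1/2}$. We claim that
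\begin{equation}\label{e.lip}
|\alpha(a')-\alpha(a)|\ge cN_*|a'-a|\qquad\text{if }a,a'\in I\text{ and }\alpha(a)\in\cD_\gamma .
\end{equation}
To see this, follow an orbit of $T_{a'}$ in the coordinate $\sigma$ of $T_a$. Its steps have length comparable to $1$, and their mean length is $\alpha(a)/\alpha(a')$. By Lemma~\ref{l.return}(d), all steps differ from $1$ in the same direction. Those starting in $\{|x|\ge|h|^{1/2}\}$ differ from $1$ by at least $c|a'-a|$. This arc has $\sigma$-length at least $cN_*$, so it contains a fixed proportion of the steps. This proves (\ref{e.lip}). The constant is independent of $\gamma$, because only $\frac12\le d\sigma/ds\le2$ was used.

Suppose $\alpha(I)$ meets $\cD_\gamma$. Each component of $\{a\in I:\alpha(a)\notin\cD_\gamma\}$ then has an endpoint at which (\ref{e.lip}) applies, and distinct components map into distinct gaps of $\cD_\gamma$. The gaps have total length less than $4\gamma$ per unit interval. So the components have total length at most $C\gamma N_*/(cN_*)$.

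Otherwise $\alpha$ varies by at most $1$ on $I$. Since $|\partial_\kappa\log(\kappa h)|\ge1/|\kappa|$, the quantity $(\kappa h)^{-1/2}$ varies by at least $cN_*|I|$. By (\ref{e.N}) and Proposition~\ref{p.lin}, $|I|=o(1)$.
\end{proof}

\subsection{The shear left by a slip}

Assume from now on that $\alpha\in\cD_\gamma$; constants may depend on $\gamma$. To linearize the flow, and not only its return map, we must account for the variation of the return time. In the limit (\ref{e.limit}), with $v=\kappa s$, the total variation in timing between neighboring orbits over one slip is
\begin{equation}\label{e.P}
P(s)=\sum_{n\in\Z}\frac{d}{ds}\,r_0\big|_{v=\kappa(s+n)}
=\sgn\kappa\sum_{n\ne0}e^{-2\pi|n/\kappa|}\big(1-e^{2\pi in\aff/\kappa}\big)e^{2\pi ins}.
\end{equation}
The second equality is Poisson summation for the Cauchy density. The function $P$ is an analogue, for the return time, of the Mather invariant of a parabolic map \cite{Yo}. The function (\ref{e.B}) solves $B(s+\alpha)-B(s)=-P(s)$.

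\begin{lemma}\label{l.beta}
There are a smooth function $\beta$ and a constant $c_0$ such that
\[
\beta(\sigma+1)-\beta(\sigma)=\partial_\sigma r(\sigma),\qquad\beta(\sigma+\alpha)=\beta(\sigma),
\]
and, on the period $-\frac12\le x\le\frac12$,
\[
|\beta(\sigma)-B(\sigma+c_0)|+|\beta'(\sigma)-B'(\sigma+c_0)|\le C\ell+o(1).
\]
\end{lemma}

\begin{proof}
Since $\partial_sr=fr'$, (\ref{e.tame}) gives $|\partial_\sigma^pr|\le C_p|f|$ for $p\ge1$. The sum of $|f|$ over one passage of an orbit through $\{|x|\le\eta\}$ is $O(\eta+b)$.

On $[0,1]$ put $\beta_1(\sigma)=\zeta(\sigma)\,\partial_\sigma r(\sigma-1)$, where the cutoff $\zeta$ is $0$ near $0$ and $1$ near $1$. Extend $\beta_1$ to $\R$ by $\beta_1(\sigma+1)-\beta_1(\sigma)=\partial_\sigma r(\sigma)$. By the bounds just noted, $\beta_1$ and its derivatives are $O(\ell)$ for $-\frac12\le x\le\frac12$.

The function $P_b(\sigma)=\beta_1(\sigma+\alpha)-\beta_1(\sigma)$ is $1$-periodic. Its mean is $\int_0^\alpha\partial_\sigma r\,d\sigma=0$. For $0\le\sigma\le1$,
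\[
P_b(\sigma)=\sum_{i=1}^{\lfloor\alpha\rfloor}\partial_\sigma r(\sigma+\alpha-i)+O(b)\qquad\text{in }C^p .
\]
The terms with $|x|\le\eta$ contribute $O(\eta+b)$. The others are bounded in number. For them $r-r_0\to0$ and $d\sigma/dv-1/\kappa\to0$, with all derivatives. Since $\eta$ is arbitrary, $P_b=P(\cdot+c_0)+o(1)$ in $C^p$ for some constant $c_0$.

Let $\beta_2$ be the $1$-periodic solution of $\beta_2(\sigma+\alpha)-\beta_2(\sigma)=-P_b(\sigma)$ with mean zero. The Diophantine condition and Fourier series give
\[
\|\beta_2-B(\cdot+c_0)\|_{C^1}\le C\|P_b-P(\cdot+c_0)\|_{C^5}=o(1).
\]
Take $\beta=\beta_1+\beta_2$.
\end{proof}

\section{Reliable and Unreliable Behavior}

\subsection{The stimulus in linearizing coordinates}

We now work in a frame adapted to the undriven flow, as is done for Hamiltonian systems in \cite{BG}. In the coordinates $(t,\sigma)$, the torus is obtained by the identifications
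\[
(t,\sigma)\sim(t-r(\sigma),\sigma+1),\qquad (t,\sigma)\sim(t,\sigma+\alpha).
\]
By Lemma~\ref{l.beta}, both preserve the vector field $Y=\partial_\sigma-\beta(\sigma)\partial_t$. The fields $X=\partial_t$ and $Y$ commute and are everywhere independent. So they are the coordinate fields of affine coordinates on $\T^2$, in which $\varphi_t$ is an irrational linear flow. Haar measure is proportional to $dt\,d\sigma$.

Let $F=dx/d\sigma$. By Proposition~\ref{p.lin}, $F=(1+o(1))f$ and $\partial_\sigma F/F=O(\ell)+o(1)$. In the new frame,
\[
V=V^1X+V^2Y,\qquad V^1=j+\beta k/F,\qquad V^2=k/F .
\]
The matrix $A=DV$ has rows $(XV^i,\,YV^i)$. By Lemma~\ref{l.noise}, each of
\[
F\partial_tj,\qquad F\partial_\sigma j,\qquad F\partial_\sigma(k/F)=F\partial_xk-k\,\partial_\sigma F/F
\]
is $O(\ell)+o(1)$. Also $\beta$ and $\beta'$ are bounded. Differentiating $V^1$ and $V^2$, we therefore find
\begin{equation}\label{e.A}
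FA=(\partial_tk)\,J_\beta+k\beta'J_\infty+O(\ell)+o(1),\qquad
J_\beta=\begin{pmatrix}\beta&-\beta^2\\1&-\beta\end{pmatrix},\quad
J_\infty=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\end{equation}
Both matrices are traceless. This is the precise sense in which the stimulus is almost area-preserving in the bottleneck, where $1/F$ is large.

\begin{lemma}\label{l.cov}
The covariance $\cC=\langle A\otimes A\rangle$ satisfies
\[
\frac{8h^2}{3}\,\cC=\cC_0+o(1),\qquad
\cC_0=\frac12\int_0^1J_{B(s)}\otimes J_{B(s)}\,ds+q\,J_\infty\otimes J_\infty .
\]
\end{lemma}

\begin{proof}
The area of the torus is $\int_0^\alpha r\,d\sigma=(1+o(1))N$. Write $A\otimes A=F^{-2}(FA\otimes FA)$, and note that $FA$ is bounded. By (\ref{e.N}), the weight $F^{-2}d\sigma=(1+o(1))f^{-2}d\sigma$ has mass $(1+o(1))\,3N/(8h^2)$ over one period. Under the normalized weight, $\ell$ has mean $O(|h|^{1/2})$.

So we may drop the errors in (\ref{e.A}), and use Lemmas~\ref{l.noise} and~\ref{l.beta} to replace $k,\partial_tk,\beta,\beta'$ by $z(t),z'(t),B(\sigma+c_0),B'(\sigma+c_0)$. We may also replace the range of $t$ by $[0,1]$. Since $|\partial_\sigma\log|f||\le C\ell$, the normalized weight makes $\sigma$ asymptotically uniform modulo $1$. It remains to insert
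\[
\int_0^1z'^2\,dt=\frac12,\qquad\int_0^1zz'\,dt=0,\qquad\int_0^1z^2\,dt=\frac3{8\pi^2}.\qedhere
\]
\end{proof}

\subsection{Positivity of the exponent}

Exponents of random $2\times2$ matrices near the identity can be expressed through special functions in considerable generality \cite{CLTT}. For $\cC_0$, a suitable choice of norm gives a formula whose sign is evident.

\begin{proof}[Proof of Theorem~\ref{t.const}]
Since $\aff/\kappa\notin\Z$, the function $B$ is not constant, and so $q>0$. Put $u=\xi_1/\xi_2$. Then
\[
J_B\,\xi=\xi_2(u-B)\begin{pmatrix}B\\1\end{pmatrix},\qquad J_\infty\xi=\xi_2\begin{pmatrix}1\\0\end{pmatrix}.
\]
It follows that $Q_{\cC_0}(\xi)=\xi_2^4\,Q(u)$, and that $Q_{\cC_0}(1,0)=\frac12$. Thus $\cC_0$ is elliptic.

Under $d\xi=J_B\xi\,dW$, It\^o's formula gives $d\xi_2=(u-B)\xi_2\,dW$ and $du=(u-B)^3dt-(u-B)^2dW$. Under $d\xi=J_\infty\xi\,dW$ it gives $d\xi_2=0$ and $du=dW$. Averaging, we obtain
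\begin{equation}\label{e.gen}
L_{\cC_0}\big(\log|\xi_2|+\psi(u)\big)=-\tfrac12M_2+\tfrac12Q\psi''+M_3\psi' .
\end{equation}
As $Q'=4M_3$, the direction has generator $\frac12(\sqrt Q\,\partial_u)^2$. Its stationary density is therefore proportional to $Q^{-1/2}$.

Now choose $|\xi|=Q_{\cC_0}(\xi)^{1/4}$, which corresponds to $\psi=\frac14\log Q$. Then $\psi'=M_3/Q$ and $\psi''=3M_2/Q-4M_3^2/Q^2$, and (\ref{e.gen}) becomes
\[
L_{\cC_0}\log|\xi|=M_2-\frac{M_3^2}{Q}.
\]
Hence $\Lambda(\cC_0)=\Lambda_0$. By the Cauchy--Schwarz inequality, $M_3^2\le M_2M_4<M_2Q$, so $\Lambda_0>0$.

The covariance $\cC_0$ depends continuously on $(\aff,\kappa,\alpha\bmod1)$, which ranges over a compact set. So $\Lambda_0$ lies between positive constants. By Lemma~\ref{l.cov} and continuity, $\cC$ is elliptic for small $b$, and $\frac83h^2\Lambda(\cC)=\Lambda_0+o(1)$ uniformly. Proposition~\ref{p.avg} completes the proof.
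\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem~\ref{t.main}]
We first discard the couplings with $|\kappa|<\tau$, which have area $O(\tau)$. Among the rest, those with $\dist(\aff/\kappa,\Z)<\tau$ also have area $O(\tau)$, as one sees by fixing $\kappa$. For $\tau<\frac14$, the inequality $|h|<\tau(|\Delta|+b^2)$ forces $|\Delta|\le Cb^2$, and then confines $\kappa$ to an interval of length $O(\tau)$. These bounds are uniform in $b$ and $\Delta$. Fix $\tau$ so that the three sets have total area less than $\eta/2$.

Next fix $\gamma$ so small that, for small $b$, the $\tau$-regular couplings with $\kappa h>0$ and $\alpha\notin\cD_\gamma$ have area less than $\eta/2$. This is possible by Lemma~\ref{l.measure} and Fubini's theorem. Discard these too. For the remaining couplings with $\kappa h>0$, Theorem~\ref{t.const} gives (b).

Now let the parameters be $\tau$-regular with $\kappa h<0$. By Lemma~\ref{l.return}(b,c), $\delta(0)$ has the sign of $h$ and $\delta(\frac12)$ has the sign of $\kappa$. So $T$ has a fixed point, and the pair is 1:1 locked. For fixed $\aff$, Lemma~\ref{l.return}(d) shows that $\{\delta=0\}$ is locally a graph $\afb=a(x)$. Non-hyperbolic fixed points correspond to critical points of $a$. By Sard's theorem, all fixed points are hyperbolic for almost every $\afb$. Discard the null set where this fails, together with the line $\aff=0$. Proposition~\ref{p.locked} then gives (a).
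\end{proof}

\section{Conclusions}

For narrow pulses, frequency mismatch $O(b)$ and sufficiently weak input, the reliability profile of the pair is now determined up to a set of small area:

\begin{enumerate}
\item \emph{Phase-locked} pairs are reliable. They occupy the strip between $\kappa=0$ and $\kappa=-\Delta/(\pi mb^2)$. This also locates, to leading order, the far end of the locking interval found in \cite{LSY}.

\item \emph{All other} pairs are unreliable, with $\lmax\sim\Lambda\eps^2$ and $\Lambda$ given by (\ref{e.Lambda}).

\item In particular, each sector $|\afb|<c|\aff|$ or $|\aff|<c|\afb|$, however thin, contains a set of unreliable couplings of positive area once $b$ is small. The reliability of dominantly feedforward and dominantly feedback networks observed in \cite{LSY} therefore does not persist in this limit.
\end{enumerate}

These results are asymptotic. We give no numerical value for $b_0$, and how small $\eps$ must be depends on the other parameters. The theorems therefore make no claim about the values $b=\frac1{20}$ and $\eps\ge0.2$ simulated in \cite{LSY}. A thin strip around the diagonal $\aff=\afb$ is part of the exceptional set. Uniform estimates in that strip, and mismatches much larger than $b$, are not treated here.

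\section*{APPENDIX: Proofs of Lemmas \ref{l.return} and \ref{l.noise}}
\addcontentsline{toc}{section}{Appendix}

We say that oscillator $i$ is \emph{firing} when $\theta_i$ is within $b$ of an integer. While it fires, $X_i=1+O(b)$. In particular $X$ is transverse to $\Sigma$. Let $C_0$ be a large constant.

\begin{proof}[Proof of Lemma~\ref{l.return}]
\emph{Separated pulses: $C_0b\le x\le1-C_0b$.} While only oscillator 2 fires, $\theta_2=t-b$. In the time $t'=t/b\in[0,2]$,
\[
\frac{d\theta_1}{dt'}=b(1+\Delta)+\afb\,z(\theta_1)\,G(t'-1).
\]
The right side is smooth in $(b,\Delta)$ up to $b=\Delta=0$, where the solution map $\Pi_2$ over the pulse is $v\mapsto v+\afb$. The pulse of oscillator 1 acts on $\theta_2$ by a map $\Pi_1$ of the same kind.

At all intermediate times these solution maps are uniformly smooth, have derivative comparable to $1$, and move integers by $O(b)$. So if $C_0$ is large, the receiving oscillator does not fire during a pulse. The orbit consists of the pulse of 2, a free flight of duration $t_1$, the pulse of 1, and a free flight of duration $t_2$, where
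\begin{gather*}
t_1=\frac{1-b-\Pi_2(x-b)}{1+\Delta},\qquad t_2=1-b-\Pi_1(b+t_1),\\
T=2b+(1+\Delta)t_2,\qquad r=2b+t_1+\frac{2b}{1+\Delta}+t_2 .
\end{gather*}
These expressions are smooth in $(x,b,\Delta)$ for all $x\in[0,1]$, and reduce to $T_0$ and $r_0$ at $b=\Delta=0$. Hence $\delta-\delta_0$ and $r-r_0$ are $O(b)$ in $C^p$. This gives (b). It also gives (a) in this range, because $\delta_0'$ and $r_0'$ vanish at $0$.

\smallskip\noindent\emph{Overlapping pulses: $|x|\le C_0b$.} Since $|\Delta|\le Kb$, the coupling acts only in boxes of size $O(b)$ about $(0,0)$ and $(1,1)$. In the local variables $\Theta=\theta/b$ and time $t/b$, the vector field there is
\[
(1+\Delta,\,1)+b\,\big(\afb\,z_b(\Theta_1)G(\Theta_2),\ \aff\,z_b(\Theta_2)G(\Theta_1)\big),\qquad z_b(\Theta)=b^{-2}z(b\Theta).
\]
All derivatives of $z_b$ are bounded on bounded sets, uniformly in $b$. Between the boxes the flow is linear. Therefore
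\begin{equation}\label{e.box}
\Psi(t,x)=\big(x-b+(1+\Delta)t,\ t-b\big)+e(t,x),\qquad|D^pe|\le C_p\,b^{2-p}\quad(p\ge0).
\end{equation}
By the implicit function theorem, $r-1$ and $\delta-\Delta$ are $b^2$ times uniformly smooth functions of $x/b$. This proves (a) in this range.

Every point of $\Sigma$ thus returns, so $T$ is a circle diffeomorphism. The orbit segments fill an open and closed set, so the section is global.

\smallskip\noindent\emph{Proof of (c).} We may assume $\ell$ is small. Put
\[
I_1=\int_0^rz(\theta_1)g(\theta_2)\,dt,\qquad I_2=\int_0^rz(\theta_2)g(\theta_1)\,dt .
\]
Integrating the equations gives $1+\delta=(1+\Delta)r+\afb I_1$ and $1=r+\aff I_2$. Hence
\[
\delta=\Delta+\afb I_1-(1+\Delta)\aff I_2 .
\]
During each pulse the receiver is within $O(\ell)$ of an integer, so it is displaced by $O(\ell^2)$. Thus $\theta_1-\theta_2=x+O(\ell^2+|\Delta|)$ throughout. During the pulse of oscillator 2, which occurs at times $t=O(b)$, the error is only $O(\ell^2)$.

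Use the phase of the firing oscillator as the variable of integration. Since $z(\theta)=\pi\theta^2+O(\theta^4)$ and $G$ is even, we obtain
\[
I_1=\pi(x^2+mb^2)+O(\ell^3),\qquad I_2=\pi(x^2+mb^2)+O(\ell^3+|\Delta|\ell).
\]
In $I_2$, the phase $\theta_1$ runs over an interval of length $1+\delta$ rather than $1$. This matters only for overlapping pulses, where it contributes $O(b|\delta|)=O(b|\Delta|+b^3)$. Substitution gives (c).

\smallskip\noindent\emph{Proof of (d).} The wedge product $w=(\partial\theta/\partial\afb)\wedge X$ satisfies $\dot w=(\dv X)\,w+z(\theta_1)g(\theta_2)X_2$. Therefore
\[
\frac{\partial\delta}{\partial\afb}=\frac1{X_2|_{t=r}}\int_0^r\exp\Big(\int_t^r\dv X\Big)\,z(\theta_1)g(\theta_2)X_2\,dt .
\]
Here $\int_0^r|\dv X|\,dt$ is bounded, and $X_2=1+O(b)$ on the support of the integrand and at $t=r$. So the derivative is comparable to $I_1$. For small $\ell$ we have $I_1\ge c\ell^2$ by the estimate above. Otherwise $\theta_1$ stays away from $\Z$ during the pulse of 2, and $I_1\ge c$.
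\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.noise}]
For overlapping pulses, (\ref{e.box}) bounds $D\Psi$, $(D\Psi)^{-1}$ and $D^2\Psi$. So the pull-back of $V$ is bounded in $C^1$.

For separated pulses, consider first the times before oscillator 1 starts to fire. Then $\theta_2=t-b$ and $\theta_1=M(t,x)$, where $M$ is uniformly smooth in $x$ and $\partial_xM\asymp1$. Hence $j=0$ and $k=z(M)/\partial_xM$. The terms containing $g$ cancel in the time derivative, leaving
\[
\partial_tk=(1+\Delta)\,z'(M)/\partial_xM .
\]
So $k$ is bounded in $C^1$.

For later times, use the coordinates $t'=t-2b-t_1(x)$ and $y=b+t_1(x)$. This change of variables and its inverse are bounded in $C^2$. Now $\theta_1=1-b+(1+\Delta)t'$ and $\theta_2=\tilde M(t',y)$, where $\tilde M$ is uniformly smooth in $y$ and $\partial_y\tilde M\asymp1$. Thus
\[
V=\frac{z(\theta_1)}{1+\Delta}\,\partial_{t'}-\frac{z(\theta_1)+\aff\,z(\tilde M)\,(zg)(\theta_1)}{(1+\Delta)\,\partial_y\tilde M}\,\partial_y .
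\]
We have $zg=O(b)$ and $(zg)'=O(1)$. The $t'$-derivatives of $\tilde M$ and $\partial_y\tilde M$ are $O(1+g(\theta_1))$, and they occur only multiplied by $z(\theta_1)$ or $(zg)(\theta_1)$. So these coefficients are also bounded in $C^1$.

Finally, let $\ell$ be small and $C\ell\le t\le1-C\ell$. The orbit is then in free flight, with $\theta_1=t+O(\ell)$ and $X_2=1$. Taking the wedge product of $V=jX+k\,\partial_x\Psi$ with $X$ gives $k=z(\theta_1)/(\partial_x\Psi\wedge X)$. By Liouville's formula the denominator equals $X_2|_{t=0}\exp\int_0^t\dv X$, which is constant during the flight. It is $1+O(\ell)$, because $z'=O(\ell)$ at the receiver of each pulse. The formulas for $k$ and $\partial_tk$ follow.
\end{proof}

\end{document}
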